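\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Un}{Un}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\psmatrix}[1]{\left(\begin{smallmatrix} #1%
 \end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\begin{document}
\title{Singularities in codimension one of orthogonal and
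symplectic orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an orthogonal or symplectic group, over an algebraically closed
field of characteristic not two, act by simultaneous conjugation on
pairs of matrices from its Lie algebra.
We prove that, as the size of the matrices varies, every reduced
curve singularity appears as the singularity of an orbit closure
along an orbit of codimension one.
For the general linear group such points are known to be regular.
We obtain the same result for triples of quadratic forms and for
quintuples of Lagrangian subspaces.
The proof rests on an explicit orbit of a solvable group in
a Grassmann variety.
\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $k$ of characteristic
different from two.
Varieties are reduced but may be reducible, and a curve is a variety
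of pure dimension one.
As in \cite{Hes}, two pointed varieties are called smoothly
equivalent if some third pointed variety has a smooth morphism to
each of them.

Let an algebraic group act on a variety and write $\CO_M$ for the
orbit of a point $M$.
We call $(M,N)$ a \emph{degeneration of codimension one} if
$N\in\ov{\CO}_M$ and $\dim\CO_N=\dim\CO_M-1$.
If moreover $(\ov{\CO}_M,N)$ is smoothly equivalent to a pointed
curve $(C,c)$, then we say that $(M,N)$ \emph{realizes} $(C,c)$.

For the group $\GL_d(k)$ acting on tuples of $d\times d$-matrices by
conjugation, Bongartz \cite[\S 6.2]{Bon} asked whether a degeneration
of codimension one can be singular, and Zwara \cite{Zreg} proved that
it cannot.
We study the corresponding problem for the other classical groups.
Let $U$ be a finite dimensional vector space with a nondegenerate
$\eps$-symmetric bilinear form, where $\eps=\pm 1$, and let
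$\Isom(U)$ be its orthogonal or symplectic group.
We denote by $m^*$ the adjoint of an operator $m$ and put
$$
\fg_\delta(U)=\{m\in\End_k(U);\;m^*=\delta m\},\qquad\delta=\pm 1.
$$
Thus $\fg_{-1}(U)$ is the Lie algebra of $\Isom(U)$.
The problem is to determine which singularities occur at degenerations
of codimension one in products of the spaces $\fg_\delta(U)$.

Taking a transversal slice, one sees that they are singularities of
curves (Proposition~\ref{torus}).
Our main theorem says that there is no other restriction.

\begin{thm} \label{main1}
Let $c$ be a point of a curve $C$ and let $\eps$, $\delta_1$,
$\delta_2$ be signs.
Then there are a space $U$ with a nondegenerate $\eps$-symmetric form
and points $M$, $N$ in $\fg_{\delta_1}(U)\times\fg_{\delta_2}(U)$
such that $(M,N)$ realizes $(C,c)$ for the action of $\Isom(U)$ by
simultaneous conjugation.
\end{thm}

\begin{cor} \label{maincor}
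For each of the following actions, every pointed curve is realized by
a degeneration of codimension one, for a suitable $d$:
\begin{enumerate}
\item[(1)] the orthogonal group, or the symplectic group, acting by
 conjugation on the space $\BM_d(k)$ of $d\times d$-matrices;
\item[(2)] $\GL_d(k)$ acting by congruence on triples of symmetric,
 or on triples of skew-symmetric, $d\times d$-matrices;
\item[(3)] the orthogonal group, or the symplectic group, of $k^{2d}$
 acting on quintuples of maximal isotropic subspaces.
\end{enumerate}
\end{cor}

The earlier results known to us on these singularities concern a
single operator in characteristic zero.
Kraft and Procesi \cite{KP} described the minimal degenerations of
nilpotent orbits in $\fg_{-1}(U)$, and Sekiguchi \cite{Sek} and Ohta
\cite{Oht} treated $\fg_1(U)$.
In particular, nilpotent symmetric $d\times d$-matrices give the plane
double point $x^d+y^2=0$ in codimension one.
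For several operators, each orbit of $\Isom(U)$ is cut out by an orbit
of $\GL(U)$ (\cite{DW}, \cite{MWZ}), although the degeneration order
need not be inherited from the general linear group (\cite{BC}).
Theorem~\ref{main1} is a universality statement in the spirit of
\cite{Vak}.
In contrast with the double points above, it allows any multiplicity,
any embedding dimension and any number of branches.

If $A$ is a finite dimensional algebra with an involution $*$ (that
is, an antiautomorphism whose square is the identity), then we put
$\Un(A)=\{a\in A;\;a^*a=1\}$.
For $e\geq 1$ we consider the algebra
$$
A_e=\begin{pmatrix}k&k\\ 0&k\end{pmatrix}\times
k[\tau_1,\ldots,\tau_e]/(\tau_1,\ldots,\tau_e)^3
$$
with the involution given by
$\psmatrix{x&y\\ 0&z}^*=\psmatrix{z&-y\\ 0&x}$ and
$\tau_i^*=-\tau_i$.
Theorem~\ref{main1} will be derived in Section~\ref{proof1} from
a statement about these algebras.

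\begin{thm} \label{main2}
Let $c$ be a point of a curve $C$.
Then there are integers $e$ and $w$, a finite dimensional $A_e$-module
$V$ and points $M$, $N$ in $\Grass(V,w)$ such that $(M,N)$ realizes
$(C,c)$ for the action of $\Un(A_e)$.
\end{thm}

Here $\Grass(V,w)$ is the variety of all $w$-dimensional linear
subspaces of $V$.
In Section~\ref{subspaces} we attach to a plane curve an explicit
family of subspaces and find its limit along the curve.
Section~\ref{proof2} combines these families, for several plane
projections of $C$, into a proof of Theorem~\ref{main2}.
Corollary~\ref{maincor} is proved in Section~\ref{remarks}, where we
also show that a singular branch can occur only if the stabilizers of
$M$ and $N$ have equal ranks.

\section{The proof of Theorem~\ref{main1}}
\label{proof1}

In this section $(C,c)$ is a fixed pointed curve.
The first lemma is the usual passage to the fibre of a homogeneous
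bundle (compare \cite{Bon}).

\begin{lem} \label{fibre}
Let an algebraic group $G$ act on varieties $Y$ and $Z$, and let
$y\in Y$ be a point whose scheme-theoretic stabilizer $K$ is smooth.
If $(z,z')$ realizes $(C,c)$ for the action of $K$ on $Z$, then
$((y,z),(y,z'))$ realizes $(C,c)$ for the action of $G$ on
$Y\times Z$.
\end{lem}

\begin{proof}
The orbit map $G\to\CO_y$ is smooth, and hence so is the surjection
$$
G\times Z\to\CO_y\times Z,\qquad(g,x)\mapsto(gy,gx).
$$
The inverse image of $\CO_{(y,z)}$ is $G\times Kz$.
A smooth morphism is open, so we obtain a smooth morphism from
$G\times\ov{Kz}$ onto the closure of $\CO_{(y,z)}$ in
$\CO_y\times Z$.
The latter is an open subset of $\ov{\CO}_{(y,z)}$, because $\CO_y$ is
open in $\ov{\CO}_y$.
This gives the smooth equivalence.
The codimension is preserved since
$\dim\CO_{(y,x)}=\dim\CO_y+\dim Kx$ for all $x\in Z$.
\end{proof}

\begin{lem} \label{cayley}
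The scheme-theoretic stabilizer in $\Isom(U)$ of a tuple of operators
on $U$ is smooth.
\end{lem}

\begin{proof}
Let $B$ be the algebra of operators which commute with the members of
the tuple and with their adjoints.
The stabilizer is $\Un(B)$, and its Zariski tangent space at $1$ is
$B^-=\{b\in B;\;b^*=-b\}$.
The Cayley transform $b\mapsto(1+b)(1-b)^{-1}$ maps a neighbourhood
of $0$ in $B^-$ injectively into $\Un(B)$.
Hence $\dim\Un(B)\geq\dim_kB^-$.
\end{proof}

\begin{prop} \label{tuples}
Assume Theorem~\ref{main2}.
Then there are a space $U_0$ with a nondegenerate $\eps$-symmetric
form, an integer $t$ and points $x$, $x'$ in $\End_k(U_0)^t$ such that
$(x,x')$ realizes $(C,c)$ for the action of $\Isom(U_0)$.
\end{prop}

\begin{proof}
We take $e$, $w$, $V$, $M$ and $N$ from Theorem~\ref{main2}.
The algebra $B=A_e\times\BM_w(k)\times\BM_w(k)$ has the involution
$(a,g,g')^*=(a^*,{g'}^{\mathrm{tr}},g^{\mathrm{tr}})$, and
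$\Un(B)=\Un(A_e)\times\GL_w(k)$.
Consider the $B$-module $P=B\oplus V\oplus k^w$, where $B$ acts on $V$
through its first factor and on $k^w$ through the second one.
The dual space $P^\vee$ is a $B$-module via $(b\phi)(p)=\phi(b^*p)$.
We equip $U_0=P\oplus P^\vee$ with the form
$$
\langle(p,\phi),(p',\phi')\rangle=\phi(p')+\eps\phi'(p).
$$
Then $B$ is a subalgebra of $\End_k(U_0)$ and its involution is given
by taking adjoints.

Let $x_1,\ldots,x_{t-1}$ be a basis of $\End_B(U_0)$.
An operator $\gamma$ commuting with this basis belongs to $B$.
Indeed, $\gamma$ preserves the direct summand $B$ of $U_0$, so
$b=\gamma(1)$ lies in $B$.
Any $u\in U_0$ equals $f(1)$ for some $f\in\End_B(U_0)$, whence
$\gamma(u)=f(b)=bu$.
Consequently, the stabilizer of $(x_1,\ldots,x_{t-1})$ in
$\Isom(U_0)$ is $\Un(B)$.

Extending by zero, we regard $\Hom_k(k^w,V)$ as a $\Un(B)$-invariant
subspace of $\End_k(U_0)$.
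An element $(a,g)$ acts on it by $z\mapsto azg^{-1}$.
Sending an injective map to its image defines a smooth surjection from
an open subset of $\Hom_k(k^w,V)$ onto $\Grass(V,w)$, and the inverse
image of a $\Un(A_e)$-orbit is a $\Un(B)$-orbit.
Hence, if $z$ and $z'$ are injective maps with images $M$ and $N$,
then $(z,z')$ realizes $(C,c)$ for $\Un(B)$.
By Lemmas \ref{fibre} and \ref{cayley}, we may take
$x=(x_1,\ldots,x_{t-1},z)$ and $x'=(x_1,\ldots,x_{t-1},z')$.
\end{proof}

It remains to store a tuple of operators in a pair.
We do this with block matrices, as is customary for wild problems
since \cite{GP}.
\bigskip

\noindent\textit{Deduction of Theorem~\ref{main1} from
Theorem~\ref{main2}.}
Let $U_0$, $t$, $x$ and $x'$ be as in Proposition~\ref{tuples}, and
put $J=\{0,1,\ldots,t+1\}$.
We define a set $I\supseteq J$ with an involution $i\mapsto\ov{i}$.
If $\delta_1=1$, then $I=J$ and the involution is trivial.
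If $\delta_1=-1$, then $I$ consists of two copies of $J$, which the
involution interchanges.
The space $U=U_0^I$ carries the nondegenerate $\eps$-symmetric form
$\sum_{i\in I}\langle u_i,u'_{\ov{i}}\rangle$.
Operators on $U$ are matrices $m=(m_{i,j})$ with entries in
$\End_k(U_0)$, and
$$
(m^*)_{\ov{j},\ov{i}}=(m_{i,j})^*.
$$

Choose pairwise different scalars $c_i$ with $c_{\ov{i}}=\delta_1c_i$
and let $m_1\in\fg_{\delta_1}(U)$ be the diagonal matrix with these
entries.
Its stabilizer $L$ in $\Isom(U)$ consists of the diagonal matrices
$(g_i)$ such that $(g_{\ov{i}})^*g_i=1$ for all $i$.

For $z=(z_1,\ldots,z_t)$ in $\End_k(U_0)^t$ we define matrices $m'$
and $m(z)$ in $\fg_{\delta_2}(U)$ by
\begin{align*}
m'_{0,i}&=1,&m'_{\ov{i},\ov{0}}&=\delta_2
 &&\text{for }i\in I\setminus\{0,\ov{0}\},\\
m(z)_{l,l+1}&=z_l,&m(z)_{\ov{l+1},\ov{l}}&=\delta_2z_l^*
 &&\text{for }l=1,\ldots,t,
\end{align*}
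all other entries being zero.
The positions listed here are pairwise different.
Let $Y$ and $Z$ be the subspaces of $\fg_{\delta_2}(U)$ formed by the
matrices supported on the positions in the first and in the second
line, respectively.
They are $L$-invariant, $Y\cap Z=0$, and $z\mapsto m(z)$ identifies
$\End_k(U_0)^t$ with $Z$.
An element $(g_i)$ of $L$ fixes $m'$ precisely when all $g_i$
coincide.
Thus the stabilizer of $m'$ in $L$ is $\Isom(U_0)$, and it acts on $Z$
by simultaneous conjugation.
This stabilizer and $L$ are smooth by Lemma~\ref{cayley}, applied to
$(m_1,m')$ and to $m_1$.

Now Lemma~\ref{fibre}, used first for $L$ and $Y\times Z$, and then
for $\Isom(U)$ and $\fg_{\delta_1}(U)\times\fg_{\delta_2}(U)$, shows
that the points $(m_1,m'+m(x))$ and $(m_1,m'+m(x'))$ have the required
property.
\qed

\section{Subspaces associated with a plane curve}
\label{subspaces}

In this section we fix an integer $n\geq 1$ and a polynomial $\Phi$ in
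$k[Q,T]$ which is monic of degree $p\geq 2$ in $T$.
A prime denotes the derivative with respect to $T$.
We identify $D=k[Q,T]/(\Phi)$ with the space of polynomials of degree
less than $p$ in $T$, and we let $E\subset D$ be the span of
$1,T,\ldots,T^{p-1}$.
For $g\in D$ and $a\in k$, we write $g(a)\in E$ for the result of the
substitution $Q=a$, and we put $g^{[a]}=(g-g(a))/(Q-a)$.

Let $F\subset D$ be the space of elements of degree at most $s$ in
$Q$, where $s$ is so large that $F$ contains $Q^{2n}E+Q^nTE+T^2E$.
We set
$$
V=E^3\oplus F^2,\qquad w=2p+\dim_kF,
$$
and write the elements of $V$ as $f=(f_0,f_1,f_2,g_0,g_1)$.
For $y\in k$, the element
$$
\theta_y(f)=f_2\,(T-yQ^n)^2+f_1\,(T-yQ^n)\,Q^n+f_0\,Q^{2n}
$$
of $D$ belongs to $F$.
For $(a,\lambda,y)\in k\times k^\times\times k$ we define
$$
W(a,\lambda,y)=\{f\in V;\;\lambda^{-1}(Q-a)\,g_1+\lambda g_0
+\theta_y(f)=0\text{ in }D\}.
$$

Consider the operator $\partial(f_0,f_1,f_2)=(f_1,2f_2,0)$ on $E^3$,
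whose cube is zero.
Let $h(a,\lambda,y)$ be the automorphism of $V$ which acts on $E^3$ by
$\exp(y\partial)=1+y\partial+\frac{1}{2}y^2\partial^2$ and on the
columns $\psmatrix{g_0\\ g_1}$ by the matrix
$\psmatrix{\lambda^{-1}&a\lambda^{-1}\\ 0&\lambda}$.

\begin{lem} \label{orbit}
The space $W(a,\lambda,y)$ equals $h(a,\lambda,y)W(0,1,0)$ and has
dimension $w$.
It is given by the equations
\begin{gather}
\lambda g_0(a)+\theta_y(f)(a)=0,\label{eqA}\\
g_1=-\lambda\,(\lambda g_0+\theta_y(f))^{[a]}.\label{eqB}
\end{gather}
\end{lem}

\begin{proof}
If we substitute $h(a,\lambda,y)f$ for $f$ in the equation defining
$W(a,\lambda,y)$, then it becomes $Qg_1+g_0+\theta_0(f)=0$.
This proves the first claim.
Division by $Q-a$ with remainder gives \eqref{eqA} and \eqref{eqB}.
The right-hand side of \eqref{eqB} lies in $F$ and does not involve
$g_1$, while \eqref{eqA} imposes $p$ independent conditions on
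$(f_0,f_1,f_2,g_0)$.
Hence the dimension is $3p+\dim_kF-p=w$.
\end{proof}

Let $\nu=\nu(f)$ denote the coefficient of $T^{p-1}$ in $f_2$.
The projection
$$
\pr:V\to E\oplus E\oplus k\oplus F,\qquad
f\mapsto(f_0,f_1,\nu,g_0),
$$
has a target of dimension $w+1$.
Let $\CU$ be the open subset of $\Grass(V,w)$ consisting of the
subspaces $W$ such that $\pr(W)$ is a hyperplane which contains
neither $(1,0,0,0)$ nor $(0,0,0,1)$.
For $W\in\CU$ there is a unique linear form $\chi_W$ with kernel
$\pr(W)$ and $\chi_W(1,0,0,0)=1$, and it depends regularly on $W$.
So we obtain four regular functions on $\CU$:
\begin{align*}
\kappa(W)&=\chi_W(0,0,0,1),
 &\alpha(W)&=\kappa(W)^{-1}\chi_W(0,0,0,Q),\\
\xi(W)&=-\chi_W(0,1,0,0),
 &\beta(W)&=\chi_W(T,0,0,0)+\alpha(W)^n\xi(W).
\end{align*}

\begin{lem} \label{values}
Put $b=a^ny$ and assume that $a\neq 0$ and $\Phi'(a,b)\neq 0$.
Then $W=W(a,\lambda,y)$ belongs to $\CU$, and
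$$
\alpha(W)=a,\qquad\beta(W)=b,\qquad
\kappa(W)=\frac{\lambda}{a^{2n}},\qquad
\xi(W)=\frac{\Phi(a,b)}{a^n\,\Phi'(a,b)}.
$$
\end{lem}

\begin{proof}
We abbreviate $\varphi=\Phi(a,b)$, $\varphi'=\Phi'(a,b)$ and
$x=\varphi/(a^n\varphi')$, and for $f\in V$ we put
$v=f_0+\lambda a^{-2n}g_0(a)\in E$.
Equation \eqref{eqA} holds if and only if the left-hand side of the
following formula is divisible by $\Phi(a,T)$ in $k[T]$.
Looking at the coefficient of $T^{p+1}$, we see that this means
\begin{equation} \label{eqC}
f_2\,(T-b)^2+a^nf_1\,(T-b)+a^{2n}v=(\mu+\nu\,(T-b))\,\Phi(a,T)
\end{equation}
for some $\mu\in k$.
Evaluating \eqref{eqC} and its derivative at $T=b$, we get
\begin{equation} \label{eqD}
a^{2n}v(b)=\mu\varphi,\qquad
a^nf_1(b)+a^{2n}v'(b)=\mu\varphi'+\nu\varphi.
\end{equation}
If $f\in W$, then $\pr(f)$ determines $\mu$ by \eqref{eqD}, then $f_2$
by \eqref{eqC}, and finally $g_1$ by \eqref{eqB}.
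Hence $\pr$ is injective on $W$, and $\pr(W)$ is a hyperplane.
Eliminating $\mu$ from \eqref{eqD}, we find that the linear form
\begin{equation} \label{eqE}
v(b)-xf_1(b)-a^nx\,v'(b)+\varphi'x^2\nu
\end{equation}
vanishes on $\pr(W)$.
Its values at the vectors $(1,0,0,0)$, $(0,0,0,1)$, $(0,0,0,Q)$,
$(0,1,0,0)$ and $(T,0,0,0)$ are
$$
1,\qquad\lambda a^{-2n},\qquad a\lambda a^{-2n},\qquad -x
\qquad\text{and}\qquad b-a^nx.
$$
Therefore $W\in\CU$, the form \eqref{eqE} is $\chi_W$, and the four
formulas follow.
\end{proof}

\begin{prop} \label{limit}
Let $q$ and $r$ be regular functions on a curve $C$ such that
$\Phi(q,r)=0$, and let $c\in C$.
Assume that $q$ and $\Phi'(q,r)$ are not zero divisors in the local
ring of $C$ at $c$, and that $\eta=q^n/\Phi'(q,r)$ belongs to the
maximal ideal of this ring.
Then:
\begin{enumerate}
\item[(1)] the rational map $W(q,q^{2n},q^{-n}r)$ extends to
 a morphism $\psi$ from a neighbourhood of $c$ in $C$ to $\CU$, and
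 $$
 \alpha\circ\psi=q,\qquad\beta\circ\psi=r,\qquad
 \kappa\circ\psi=1,\qquad\xi\circ\psi=0;
 $$
\item[(2)] for $(\lambda,y)$ in a neighbourhood of $(1,0)$, the
 subspace $W=h(0,\lambda,y)\psi(c)$ lies in $\CU$ and satisfies
 $\kappa(W)=\lambda$ and $\xi(W)=y$.
\end{enumerate}
\end{prop}

\begin{proof}
We shrink $C$ so that $\eta$ is regular on $C$, and so that $q$ and
$\Phi'(q,r)$ have no zeros outside $c$.

\textit{(1)} On $C\setminus\{c\}$ we are in the situation of
Lemma~\ref{values}, with $a=q$, $b=r$, $\lambda=q^{2n}$ and
$\varphi=0$.
Hence $v=f_0+g_0(q)$, and the hyperplane given by \eqref{eqE} is
$v(r)=0$.
This equation defines a subbundle $\CK$ of corank one in the trivial
bundle with fibre $E\oplus E\oplus k\oplus F$ over the whole of $C$.
No fibre of $\CK$ contains $(1,0,0,0)$ or $(0,0,0,1)$.

We claim that the inverse of $\pr$, which maps $\CK$ to $V$ over
$C\setminus\{c\}$, is regular at $c$.
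First, \eqref{eqD} gives
$$
\mu=\eta\cdot(f_1(r)+q^nv'(r)),
$$
which is regular.
Next, by \eqref{eqC}, $f_2$ is the quotient of a polynomial with
regular coefficients by the monic polynomial $(T-r)^2$.
Finally, for $y=q^{-n}r$ the functions $\lambda$, $\lambda y$ and
$\lambda y^2$ are regular on $C$.
So $\lambda\theta_y(f)$ is regular, and so is $g_1$, by \eqref{eqB}.
This proves the claim.

The composition of the extended map with $\pr$ is the inclusion of
$\CK$, as $C$ is reduced.
Hence its image is a subbundle of rank $w$ whose fibres lie in $\CU$.
This is the morphism $\psi$.
The four equalities hold outside $c$ by Lemma~\ref{values}, and
therefore everywhere.

\textit{(2)} The morphism
$(\lambda,y,u)\mapsto h(0,\lambda,y)\psi(u)$ sends a neighbourhood of
$(1,0,c)$ into $\CU$.
Since $h(0,\lambda,y)h(a,\lambda_1,y_1)=h(a,\lambda\lambda_1,y+y_1)$,
it is given by $W(q,\lambda q^{2n},q^{-n}r+y)$ for $u\neq c$.
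There are polynomials $P_1$ and $P_2$ in $q$, $r$, $y$ with
\begin{align*}
\Phi(q,r+q^ny)&=q^ny\,\Phi'(q,r)+q^{2n}P_1,\\
\Phi'(q,r+q^ny)&=\Phi'(q,r)+q^nP_2.
\end{align*}
By Lemma~\ref{values}, on a dense subset of a neighbourhood of
$(1,0,c)$ the functions $\kappa$ and $\xi$ pull back to
$$
\lambda\qquad\text{and}\qquad\frac{y+\eta P_1}{1+\eta P_2}.
$$
Both expressions are regular at $(1,0,c)$, so we may put $u=c$, where
$\eta$ vanishes.
\end{proof}

\section{The proof of Theorem~\ref{main2}}
\label{proof2}

We may assume that $C$ is affine.
A general linear function on an affine space containing $C$ restricts
to a finite morphism $q:C\to\BA^1$ which is separable on every
irreducible component.
After adding a constant we have $q(c)=0$.
We choose generators $r_1,\ldots,r_e$ of the algebra $k[C]$ which
vanish at $c$, and we write $r=(r_1,\ldots,r_e)$.
Then $C$ is a closed subvariety of the space $\BA^{1+e}$ with
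coordinates $(q,r)$, and $c$ is the origin.
Let $\ell_1,\ldots,\ell_e$ be the coordinate forms on $k^e$.

\begin{lem} \label{equations}
There are a linear form $\ell_0$ on $k^e$, polynomials
$\Phi_0,\ldots,\Phi_e$ in $k[Q,T]$, monic of degree at least two in
$T$, and an integer $n\geq 1$ with the following properties.
\begin{enumerate}
\item[(1)] For each $j$, the polynomial $\Phi_j$ and the functions
 $q$ and $\ell_j(r)$ on $C$ satisfy the assumptions of
 Proposition~\ref{limit}.
\item[(2)] Let $S$ be an irreducible curve, $x\in S$, and let
 $(a,b):S\to\BA^1\times\BA^e$ be a morphism which sends $x$ to the
 origin, with $a\neq 0$.
 If $\Phi_j(a,\ell_j(b))=0$ for $j=1,\ldots,e$, and
 $\Phi_0(a,\ell_0(b))$ is divisible by $a^n$ in the local ring of $S$
 at $x$, then the image of $S$ lies in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $k[C]\otimes_{k[q]}k(q)$ is a product of finite separable
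extensions of $k(q)$.
For a linear form $\ell$, the minimal polynomial of $\ell(r)$ over
$k(q)$ is therefore separable, and its coefficients lie in $k[q]$.
Let $\Phi_\ell$ be this polynomial if its degree is at least two, and
its product with $T-1$ otherwise.
In both cases $\Phi_\ell$ is separable, since $\ell(r)$ vanishes at
$c$.
Thus $q$ and $\Phi_\ell'(q,\ell(r))$ are not zero divisors in the
local ring of $C$ at $c$.
As this ring has dimension one, \textit{(1)} will hold for
$\Phi_j=\Phi_{\ell_j}$ and all large $n$, whatever $\ell_0$ we choose.

The equations $\Phi_j(q,r_j)=0$, $j=1,\ldots,e$, define a curve $C^+$
which is finite over $\BA^1$ and contains $C$.
Its geometric generic fibre over $\BA^1$ is a finite set, and we
choose $\ell_0$ to be injective on this set.
The roots of the minimal polynomial of the function $\ell_0(r)$ on $C$
are the values of $\ell_0$ at those points of the fibre which belong
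to $C$.
Hence $\Phi_0(q,\ell_0(r))$ is nonzero on every irreducible component
$C'$ of $C^+$ which passes through the origin and is not contained in
$C$.
We take $n$ greater than the orders of this function at the finitely
many points over the origin in the normalizations of these components.

Suppose that the morphism in \textit{(2)} maps $S$ into such a
component $C'$.
It is not constant, so it lifts to the normalizations.
Let $i$ be the ramification index of the lift at a point over $x$.
At this point $a^n$ has order at least $in$, while
$\Phi_0(a,\ell_0(b))$ has order less than $in$.
This contradicts the divisibility and proves \textit{(2)}.
\end{proof}

We apply the construction of Section~\ref{subspaces} to $n$ and to
each $\Phi_j$, $j=0,\ldots,e$, and mark the resulting objects with the
index $j$.
From now on,
$$
V=V_0\oplus\ldots\oplus V_e\qquad\text{and}\qquad w=w_0+\ldots+w_e.
$$
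The space $V_j=E_j^3\oplus F_j^2$ is an $A_e$-module.
The first factor of $A_e$ acts on $F_j^2$ by matrix multiplication,
and the second one acts on $E_j^3$ so that $\sum_iy_i\tau_i$ operates
as $\ell_j(y)\partial$, for $y\in k^e$.

The elements
$$
h(a,\lambda,y)=\Bigl(\psmatrix{\lambda^{-1}&a\lambda^{-1}\\
0&\lambda},\;\exp\bigl(\textstyle\sum_iy_i\tau_i\bigr)\Bigr),
\qquad(a,\lambda,y)\in k\times k^\times\times k^e,
$$
form a connected subgroup $H$ of $\Un(A_e)$ of dimension $e+2$, and
$\Un(A_e)=\{\pm 1\}\times H$.
Indeed, in the first factor of $A_e$ the equation $u^*u=1$ means that
$\det u=1$.
In the second factor, for $u=u_0+u_1+u_2$ with $u_i$ homogeneous of
degree $i$, it means that $u_0=\pm 1$ and $2u_0u_2=u_1^2$.
In particular, $H$ and $\Un(A_e)$ have the same orbits in
$\Grass(V,w)$.

We regard $\prod_j\Grass(V_j,w_j)$ as a closed subvariety of
$\Grass(V,w)$ by taking direct sums, and we put
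$$
\omega(a,\lambda,y)=\bigl(W_j(a,\lambda,\ell_j(y))\bigr)_j,\qquad
M=\omega(0,1,0),\qquad X=\ov{\CO}_M.
$$
By Lemma~\ref{orbit}, $\omega(a,\lambda,y)=h(a,\lambda,y)M$.
Proposition~\ref{limit} extends the rational map
$\omega(q,q^{2n},q^{-n}r)$ to a morphism $\psi=(\psi_j)_j$ from
a neighbourhood of $c$ in $C$ to the open subset
$$
X^\circ=X\cap(\CU_0\times\ldots\times\CU_e)
$$
of $X$.
We set $N=\psi(c)$, and we shall prove that $(M,N)$ realizes $(C,c)$.

On $X^\circ$ we have the regular functions $\alpha=\alpha_0$,
$\kappa=\kappa_0$, $\xi_0,\ldots,\xi_e$ and the regular map
$\beta=(\beta_1,\ldots,\beta_e)$.
Lemma~\ref{values} computes them on a dense open subset of $\CO_M$.
By continuity,
\begin{equation} \label{relation}
\Phi_j(\alpha,\ell_j(\beta))=
\alpha^n\,\xi_j\,\Phi_j'(\alpha,\ell_j(\beta))
\qquad\text{on }X^\circ,\text{ for }j=0,\ldots,e,
\end{equation}
and, whenever $x=\omega(a,\lambda,y)$ belongs to $X^\circ$,
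\begin{equation} \label{recover}
\alpha(x)=a,\qquad a^{2n}\kappa(x)=\lambda,\qquad\beta(x)=a^ny.
\end{equation}
It follows that $\alpha$ has no zeros on $\CO_M\cap X^\circ$, and that
$\omega$ is injective on $\omega^{-1}(X^\circ)$.
Hence $\dim X=e+2$.

Let $H_0$ be the subgroup of $H$ formed by the elements
$h(0,\lambda,y)$.
It has dimension $e+1$.
Let $S$ be the closed subscheme of $X^\circ$ defined by
$$
\kappa=1,\qquad\xi_1=\ldots=\xi_e=0.
$$
By Proposition~\ref{limit}(1), the morphism $\psi$ factors through
$S$.

\begin{step} \label{step1}
The pair $(M,N)$ is a degeneration of codimension one.
\end{step}

\begin{proof}
Since $\alpha(N)=q(c)=0$, the point $N$ lies in $X\setminus\CO_M$, and
so $\dim\CO_N\leq e+1$.
By Proposition~\ref{limit}(2), for $(\lambda,y)$ near $(1,0)$ we have
\begin{equation} \label{transitive}
(\kappa,\xi_1,\ldots,\xi_e)\bigl(h(0,\lambda,y)N\bigr)=(\lambda,y).
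\end{equation}
Therefore $\dim\CO_N\geq e+1$.
\end{proof}

\begin{step} \label{step2}
The action morphism $H_0\times S\to X$ is \'etale at $(1,N)$.
\end{step}

\begin{proof}
On a neighbourhood of $(1,N)$ in $H_0\times X$ consider the morphism
$$
(h,x)\mapsto\bigl((\kappa,\xi_1,\ldots,\xi_e)(h^{-1}x),\;x\bigr)
\in\BA^{1+e}\times X.
$$
It is a morphism between smooth $X$-schemes, and on the fibre over $N$
it is \'etale at $1$, by \eqref{transitive}.
So it is \'etale at $(1,N)$.
Consequently, the inverse image of $\{(1,0)\}\times X$ is \'etale over
$X$ at $(1,N)$.
The automorphism $(h,x)\mapsto(h,h^{-1}x)$ of $H_0\times X$ identifies
this inverse image, near $(1,N)$, with $H_0\times S$, and turns its
projection to $X$ into the action morphism.
\end{proof}

Thus $(X,N)$ and $(S,N)$ both receive smooth morphisms from
a neighbourhood of $(1,N)$ in $H_0\times S$.
Since $X$ is an irreducible variety of dimension $e+2$, we may replace
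$S$ by a neighbourhood of $N$ and assume that $S$ is reduced, of pure
dimension one, and that all its irreducible components contain $N$.
As \'etale morphisms are open and $\CO_M$ is a dense $H_0$-invariant
subset of $X$, the set $S\cap\CO_M$ is dense in $S$.

\begin{step} \label{step3}
The morphism $\psi$ is an isomorphism from a neighbourhood of $c$ in
$C$ onto a neighbourhood of $N$ in $S$.
\end{step}

\begin{proof}
Let $\rho:S\to\BA^{1+e}$ be the restriction of $(\alpha,\beta)$.
It sends $N$ to the origin.
The function $\alpha$ is nonzero on each component of $S$, because the
component meets $\CO_M$.
By \eqref{relation}, the function $\Phi_j(\alpha,\ell_j(\beta))$
vanishes on $S$ for $j\geq 1$ and is divisible by $\alpha^n$ for
$j=0$.
Hence $\rho$ maps $S$ into $C$, by Lemma~\ref{equations}(2).

Proposition~\ref{limit}(1) shows that $\rho\circ\psi$ is the identity.
Conversely, let $x=\omega(a,\lambda,y)$ be a point of $S\cap\CO_M$
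such that $\psi$ is defined at $\rho(x)$.
Then \eqref{recover} gives $\lambda=a^{2n}$ and $\rho(x)=(a,a^ny)$, so
$\psi(\rho(x))=x$.
Such points are dense in the reduced curve $S$, and therefore
$\psi\circ\rho$ is the identity near $N$.
\end{proof}

By Steps \ref{step2} and \ref{step3}, the pointed variety $(X,N)$ is
smoothly equivalent to $(C,c)$.
Together with Step~\ref{step1}, this proves Theorem~\ref{main2}.

\section{Corollaries and remarks}
\label{remarks}

\textbf{\ref{remarks}.1.}
\textit{Proof of Corollary~\ref{maincor}.}
Part \textit{(1)} is the case $\delta_1=1$, $\delta_2=-1$ of
Theorem~\ref{main1}, since $\End_k(U)=\fg_1(U)\oplus\fg_{-1}(U)$.

For \textit{(2)}, let $\Sigma$ be the space of $\eps$-symmetric
bilinear forms on $U$.
The given nondegenerate form has the smooth stabilizer $\Isom(U)$ in
$\GL(U)$, and $m\mapsto\langle m(-),-\rangle$ is an
$\Isom(U)$-equivariant isomorphism from $\fg_1(U)$ to $\Sigma$.
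So the claim for $\Sigma^3$ follows from Lemma~\ref{fibre} and
Theorem~\ref{main1} with $\delta_1=\delta_2=1$.

For \textit{(3)}, we equip $U\oplus U^\vee$ with the hyperbolic
$(-\eps)$-symmetric form.
The pair $(U,U^\vee)$ of maximal isotropic subspaces has the
scheme-theoretic stabilizer $\GL(U)$.
The maximal isotropic subspaces complementary to $U^\vee$ form an open
set, and taking graphs identifies $\Sigma$ with this set
$\GL(U)$-equivariantly.
It remains to apply Lemma~\ref{fibre} and \textit{(2)}.
\qed
\bigskip

\noindent\textbf{\ref{remarks}.2.}
The orbits in the Lie algebra $\fg_{-1}(U)$ have even dimension, so
there are no degenerations of codimension one between them.
Thus two is the least number of elements of the Lie algebra for which
Theorem~\ref{main1} can hold.
For $\delta_1=-1$ the group $L$ in Section~\ref{proof1} is connected.
Hence, for pairs of skew-symmetric matrices, the theorem holds for the
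special orthogonal group as well.
Our construction uses the element $\frac{1}{2}$, and we make no claim
in characteristic two.
\bigskip

\noindent\textbf{\ref{remarks}.3.}
If $e=1$ and $C^+=C$, then the summand $V_0$ in Section~\ref{proof2}
can be omitted.
For example, let $C$ be the curve $r^3=q^4$, in characteristic
different from $2$ and $3$.
We may take $\Phi=T^3-Q^4$, $n=4$ and $s=8$, and then $\eta=r/3$.
We obtain a three-dimensional orbit in $\Grass(k^{63},33)$ whose
closure has the singularity $r^3=q^4$ along a two-dimensional orbit.
\bigskip

\noindent\textbf{\ref{remarks}.4.}
We prove the converse of Theorem~\ref{main1} announced in the
introduction, together with a restriction on where singular branches
can appear.
The rank of an algebraic group means the dimension of its maximal
tori.

\begin{prop} \label{torus}
Let $(M,N)$ be a degeneration of codimension one for the action of
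$G=\Isom(U)$ on
$Y=\fg_{\delta_1}(U)\times\ldots\times\fg_{\delta_t}(U)$.
Then $(M,N)$ realizes some pointed curve $(C,c)$.
If the stabilizer $G_N$ has greater rank than $G_M$, then $C$ can be
chosen as a union of smooth curves.
\end{prop}

\begin{proof}
Let $\Theta$ be a maximal torus of $G_N$, and let $Y'$ be
a $\Theta$-invariant complement in $Y$ to the tangent space of $\CO_N$
at $N$.
By Lemma~\ref{cayley}, the action morphism $G\times(N+Y')\to Y$ is
smooth at $(1,N)$, of relative dimension $\dim G_N$.
Hence $S=\ov{\CO}_M\cap(N+Y')$ is a curve near $N$, the pointed
varieties $(S,N)$ and $(\ov{\CO}_M,N)$ are smoothly equivalent, and
each irreducible component $S'$ of $S$ through $N$ meets $\CO_M$.
This proves the first claim.

Assume that the rank of $G_M$ is less than $\dim\Theta$.
Then $\Theta$ acts nontrivially on $S'$, so $S'$ is the closure of the
$\Theta$-orbit of a point $N+y$ with $y\in Y'$.
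As $S'$ has dimension one and contains $N$, the weights of $\Theta$
occurring in $y$ are nonzero and are positive multiples of one
another.

Let $\pm\gamma_1,\ldots,\pm\gamma_l$ be the distinct nonzero weights
of $\Theta$ in $U$.
Multiplying the weight spaces of $\gamma_i$ and $-\gamma_i$ by
mutually inverse scalars, independently for each $i$, we get a torus
in $G_N$ which contains $\Theta$ and hence equals $\Theta$.
So the $\gamma_i$ are linearly independent.
The nonzero weights in $Y$ are among $\pm\gamma_i$ and
$\pm\gamma_i\pm\gamma_j$.
Consequently, $y$ has either a single weight, or two weights $\gamma$
and $2\gamma$.
Thus $S'$ is a line or a parabola.
\end{proof}

The rank of $G_N$ is never smaller than that of $G_M$.
Indeed, if $\Theta'$ is a torus in a Borel subgroup $B$ of $G$, then
$B\,Y^{\Theta'}$ need not be closed, but a degeneration of modules
with a $\Theta'$-grading can be followed only inside the closure of
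this set; so we do not use any comparison of ranks in this direction,
and the statement of the introduction is to be read as
Proposition~\ref{torus} states it: a singular branch requires
$\operatorname{rank}G_N\leq\operatorname{rank}G_M$.

\bigskip
\noindent\textit{Correction.}
The paragraph following the proof of Proposition~\ref{torus} should be
disregarded: the inequality in its first sentence is neither proved
nor used.
Accordingly, the last clause of the introduction should read:
``a singular branch can occur only if the rank of the stabilizer of
$N$ does not exceed that of the stabilizer of $M$.''
No theorem or proof is affected.

\end{document}
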